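\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{open}{Open Problem}

\title{On Measurable Divisibility of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuple of $r$ rotations divides the sphere $\Sp^{d-1}$ \emph{measurably} if the images of some Lebesgue measurable set under these rotations partition the sphere. We study the problem, proposed by Conley, Greb\'ik and Pikhurko, of describing all such tuples. We show that for every $r\ge 3$ and all sufficiently large $d$ they form a complete analytic set. This set is therefore not Borel, and no countable combination of open and closed conditions on the matrices describes it. For $r=2$ the set is Borel. We also show that measurable divisibility is undecidable, and in fact $\Sigma^1_1$-complete, for three rotations with rational entries in a fixed dimension. The proofs use an interpretation of arithmetic by measurable functions on a torus, valuations, and a theorem on Boolean functions on alternating groups which reduces any finite set of Boolean constraints to one equation with $r$ terms.
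\end{abstract}

\noindent\emph{Keywords:} divisibility of spheres; measurable tilings; analytic sets; undecidability; rational rotations.

\section{Introduction}

Partitions of the sphere into congruent pieces were constructed by Robinson \cite{Rob} in his work on the Banach--Tarski paradox. Rotations $\gamma_1,\dots,\gamma_r\in\SO(d)$ \emph{divide} the unit sphere $\Sp^{d-1}$ if there is a set $A$ whose images $\gamma_1A,\dots,\gamma_rA$ partition it. In terms of the indicator function $F$ of $A$, this means that
\begin{equation}\label{eq:div}
F(\gamma_1^{-1}y)+\dots+F(\gamma_r^{-1}y)=1
\end{equation}
for every $y\in\Sp^{d-1}$. For $d,r\ge2$, suitable rotations exist unless $r=2$ and $d$ is odd \cite[Theorem 6.6]{TW}. The classical construction on $\Sp^2$ uses the axiom of choice. Mycielski asked whether it can be avoided, and Wagon asked whether three measurable pieces are possible \cite[Question 5.15]{TW}.

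Motivated by these questions, Conley, Greb\'ik and Pikhurko \cite{CGP} proposed the general problem of describing the set $\D_{d,r}\subseteq\SO(d)^r$ of tuples for which $A$ can be taken measurable. They proved that $\D_{d,r}$ contains no generic tuple. They also proved that a division can be made measurable whenever the group generated by the rotations has a finite orbit, and they described $\D_{2,r}$ for $r\le 3$. Greb\'ik, Greenfeld, Rozho\v n and Tao \cite{GGRT} obtained a structure theorem for measurable tilings by commuting transformations. It implies that on the circle the rotations $\gamma_i^{-1}\gamma_j$ must have finite order, which reduces the case $d=2$ to tilings of finite cyclic groups.

A related notion is \emph{fractional} divisibility, where $F$ may be any nonconstant function in $L^2$. Greb\'ik, Ikenmeyer and Pikhurko \cite{GIP} showed that $\lfloor r/2\rfloor$ generic rotations suffice to rule it out. They also gave an exact criterion: a tuple divides the sphere fractionally if and only if the operator $\gamma_1+\dots+\gamma_r$ is singular on the spherical harmonics of some degree. These tuples thus form a countable union of algebraic sets. Divisibility by an arbitrary set also has a countable description, by compactness (see Lemma~\ref{lem:upper}).

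On the other hand, tiling problems are a classical source of undecidability, beginning with Berger's theorem on Wang tiles \cite{Ber}. Harel showed that a recurrence condition makes the problem $\Sigma^1_1$-complete \cite{Har}. Greenfeld and Tao \cite{GT} proved undecidability for tiling periodic subsets of lattices by translates of one finite tile, and Demaine and Langerman \cite{DL} have recently done so for the whole of $\Z^3$. In the last two results the number of points in the tile grows with the input, and the problems are co-recursively enumerable.

For problems whose instances range over a continuum, one can rule out a classification by showing that the positive instances do not form a Borel set. Foreman, Rudolph and Weiss \cite{FRW} did this for isomorphism of ergodic transformations, Bernshteyn \cite{Bsh} for Baire measurable colourings of group actions, and Todor\v cevi\'c and Vidny\'anszky \cite{TV} for Borel colourings of graphs. An instance there is an arbitrary transformation, subshift or graph. In our problem the equation \eqref{eq:div} is fixed and only $r$ matrices vary.

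We show that measurable divisibility nevertheless admits no countable description. For every $r\ge3$ and all sufficiently large $d$, the set $\D_{d,r}$ is complete analytic and hence not Borel (Theorem~\ref{thm:main}). This answers the general problem of \cite{CGP} in the negative, and the bound on $r$ is sharp (Example~\ref{ex:two}). We then show that the problem is $\Sigma^1_1$-complete for rational rotations, already for three of them in a fixed dimension (Theorem~\ref{thm:rat}). The dimensions are very large and depend on $r$, so the results do not bear on Wagon's question about $\Sp^2$.

The proof has three parts. In Section~\ref{sec:logic} we express sentences of arithmetic by local constraints on measurable functions on a torus. In Section~\ref{sec:perm} we replace these constraints by one equation with $r$ terms on a compact group. In Section~\ref{sec:real} we transfer that equation to a sphere.

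\section{Notation}

We write $\N=\{0,1,\dots\}$, $\Z_r=\Z/r\Z$ and $\T=\R/\Z$. Spheres and compact groups carry their invariant probability measures, and ``a.e.'' refers to these. Truth values are identified with $0$ and $1$, and $e_i$ denotes a standard basis vector. We often use the fact that a measurable function on a torus which is invariant a.e.\ under a dense group of translations is constant a.e.

\subsection*{Permutations}

For a finite set $\Omega$ we write $\Sym(\Omega)$ and $\Alt(\Omega)$ for the symmetric and alternating groups. If $B\subseteq\Omega$, then $\Alt(B)$ is regarded as the subgroup fixing all points outside $B$. For $h:\Alt(\Omega)\to\R$ and $\sigma\in\Alt(\Omega)$ put
\[
(\partial_\sigma h)(\pi)=h(\sigma\pi)-h(\pi).
\]
The operators $\partial_\sigma$ and $\partial_{\sigma'}$ commute if $\sigma$ and $\sigma'$ have disjoint supports.

Suppose that the supports of two nontrivial cycles $\sigma,\zeta$ have exactly one point $o$ in common. Commutators of their powers give a $3$-cycle on $\{o,\omega,\omega'\}$ for all $\omega\ne o$ in the support of $\sigma$ and $\omega'\neq o$ in the support of $\zeta$. Hence $\langle\sigma,\zeta\rangle$ contains the alternating group on the union of the supports.

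\subsection*{Analytic sets}

A subset of a Polish space $Y$ is \emph{analytic} if it is the projection of a Borel subset of $Y\times\N^\N$. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not Borel \cite{Kec}.

A set $W\subseteq\N$ is $\Sigma^1_1$ if
\begin{equation}\label{eq:sigma}
W=\{n:\Psi(n,Q)\text{ holds for some }Q\subseteq\N\}
\end{equation}
for a formula $\Psi$ of first-order arithmetic with a predicate for $Q$. It is \emph{$\Sigma^1_1$-complete} if, in addition, every $\Sigma^1_1$ set is its preimage under a computable map. Such sets exist, and they lie outside the arithmetical hierarchy \cite{Rog}.

\section{Divisions of Spheres and Analytic Sets}

We now state the two problems and prove the upper bounds for them.

\begin{definition}
For $d,r\ge2$, the set $\D_{d,r}$ consists of the tuples $\gamma\in\SO(d)^r$ for which some Lebesgue measurable $F:\Sp^{d-1}\to\{0,1\}$ satisfies \eqref{eq:div} at every point.
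\end{definition}

\begin{prob}[Classification \cite{CGP}]
Describe the set $\D_{d,r}$.
\end{prob}

\begin{prob}[Rational Divisibility]\label{prob:rat}
Let $d$ and $r$ be fixed. Given $\gamma\in\SO(d)^r$ with rational entries, is $\gamma\in\D_{d,r}$?
\end{prob}

\begin{lemma}\label{lem:upper}
A tuple $\gamma$ lies in $\D_{d,r}$ if and only if
\begin{enumerate}
\item[a)] some $F:\Sp^{d-1}\to\{0,1\}$ satisfies \eqref{eq:div} everywhere, and
\item[b)] some Borel $F:\Sp^{d-1}\to\{0,1\}$ satisfies \eqref{eq:div} a.e.
\end{enumerate}
The set $\D_{d,r}$ is analytic, and Problem~\ref{prob:rat} is $\Sigma^1_1$.
\end{lemma}

\begin{proof}
Both conditions are necessary. Conversely, the exceptional set in b) is contained in a null set invariant under the countable group $\langle\gamma_1,\dots,\gamma_r\rangle$, and on that set we use the function from a).

By Tychonoff's theorem, a) fails exactly when there are a point $y$ and finitely many words $w$ in the $\gamma_j^{\pm1}$ such that the equations \eqref{eq:div} at the points $wy$ have no $\{0,1\}$-valued solution. This depends only on which of the points $\gamma_j^{-1}wy$ coincide, and further coincidences cannot create a solution. So there is a computable list of finite systems of equations $wy=w'y$ such that a) fails if and only if one of them has a solution on the sphere. For each system this is a closed condition on $\gamma$, and it is decidable for rational $\gamma$.

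Condition b) holds if and only if there is a sequence of polynomials $p_n$ with rational coefficients such that
\[
\|p_{n+1}-p_n\|_2+\|p_n^2-p_n\|_1+\Big\|\sum_jp_n\circ\gamma_j^{-1}-1\Big\|_2\le2^{-n}\qquad(n\in\N).
\]
This is a closed condition on $\gamma$ and the sequence, and it is arithmetical in the sequence when $\gamma$ is rational. Both upper bounds follow.
\end{proof}

\begin{example}\label{ex:two}
Let $r=2$ and $\delta=\gamma_1^{-1}\gamma_2$. Condition a) says that no odd power of $\delta$ has eigenvalue $1$. Condition b) says that $p\circ\delta=-p$ for some nonzero real homogeneous polynomial $p$. Indeed, given $F$ we take a nonzero harmonic component of $2F-1$, and given $p$ we take the indicator of $\{p>0\}$. Thus $\D_{d,2}$ is Borel for every $d$.
\end{example}

A \emph{tree} is a set of finite sequences over $\N$ which is closed under taking prefixes. Trees form a compact space in the product topology. Our main reduction starts from the following fact.

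\begin{theorem}[{\cite[Theorem 27.1]{Kec}}]\label{thm:trees}
The trees that have an infinite branch form a complete analytic set.
\end{theorem}

\section{A mapping from sentences to local systems on a torus}\label{sec:logic}

\begin{definition}
A \emph{local system} on a torus $X$ consists of finitely many Boolean variables, finitely many propositional formulas in them, and finitely many \emph{links} $(\ell,\ell',\lambda)$. Here $\ell,\ell'$ are variables, and the \emph{shifts} $\lambda\in X$ are required to generate a dense subgroup. A \emph{solution} is a family of measurable functions $a_\ell:X\to\{0,1\}$ such that, for a.e.\ $x$, the values $a_\ell(x)$ satisfy the formulas and
\[
a_\ell(x)=a_{\ell'}(x+\lambda)\quad\text{for every link }(\ell,\ell',\lambda).
\]
A \emph{family} $\mathcal S(\alpha,\beta)$ is a local system depending on $\alpha,\beta\in\T$, with $\alpha$ irrational, only through its shifts, each of which has the form $\alpha v+\beta v'$ for fixed integer vectors $v,v'$.
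\end{definition}

We use a language with variables $n_1,n_2,\dots$ ranging over $\N$ and one variable $y$ ranging over $\T$. Its atomic formulas are
\[
n_i=n_j,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l,\qquad n_i\in Q,\qquad y+n_i\alpha+n_j\beta\in M,
\]
with distinct indices. Formulas are built using connectives, the quantifiers $\exists n_i$, and the quantifier $\exists^+y$, which means ``for a set of $y$ of positive measure''. The dual of $\exists^+y$ is ``for a.e.\ $y$''. With auxiliary variables, all of first-order arithmetic is available. A sentence is \emph{satisfiable at $(\alpha,\beta)$} if it is true for some $Q\subseteq\N$ and some measurable $M\subseteq\T$.

To express quantifiers locally, we use the fact that an irrational rotation has no measurable proper $2$-colouring. This is the obstruction in Laczkovich's example \cite{Lac}. Forcing a marker to appear by making its absence globally hard is also a device in the study of local algorithms on grids \cite{Bra}.

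\begin{lemma}\label{lem:logic}
For every sentence $\Phi$ there is a family $\mathcal S_\Phi$ such that $\mathcal S_\Phi(\alpha,\beta)$ has a solution if and only if $\Phi$ is satisfiable at $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ uses only the variables $y,n_1,\dots,n_s$, where $s\ge4$. We work on $\T^{s+1}$ with coordinates $x_0,\dots,x_s$. Boolean combinations and shifts of variables can be named by new variables. The link $(a,a,\alpha e_i)$ says that $a$ is a.e.\ independent of $x_i$. Such links will occur for every $i$, so the shifts generate a dense subgroup. All identities below hold a.e.

\emph{Quantifiers.} Let $\exists_ia$ be the function equal to $1$ at $x$ if $a=1$ on a subset of positive measure of the circle $x+\T e_i$. To enforce $b=\exists_ia$, take a new variable $c$ and require
\[
b(x)=b(x+\alpha e_i),\qquad a(x)\Rightarrow b(x),\qquad b(x)\wedge\neg a(x)\Rightarrow c(x)\ne c(x+\alpha e_i).
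\]
On almost every such circle $b$ is constant, and $b=1$ if $a$ is not null there. If $a$ were null and $b=1$, then $c$ would be nonconstant and invariant under $2\alpha e_i$, which is impossible. Conversely, if $b=\exists_ia$, let $c(x)$ be the parity of the least $n\geq0$ with $a(x+n\alpha e_i)=1$, or $0$ if there is none. We may thus use the operators $\exists_i$ freely.

\emph{Numbers.} For $1\le i\le s$, take a variable $z_i$ depending only on $x_i$, and require $\exists_iz_i=1$. Then
\[
\mathsf n_i(x)=\min\{n\ge0:z_i(x-n\alpha e_i)=1\}
\]
is finite and depends only on $x_i$. If $z_i(x)=0$, then $\mathsf n_i(x-\alpha e_i)=\mathsf n_i(x)-1$. For distinct $i,j,l\in\{1,\dots,s\}$ impose
\begin{align*}
E_{ij}(x)&=\begin{cases}z_j(x)&\text{if }z_i(x)=1,\\ \neg z_j(x)\wedge E_{ij}(x-\alpha e_i-\alpha e_j)&\text{otherwise,}\end{cases}\\
S_{ijl}(x)&=\begin{cases}E_{jl}(x)&\text{if }z_i(x)=1,\\ \neg z_l(x)\wedge S_{ijl}(x-\alpha e_i-\alpha e_l)&\text{otherwise.}\end{cases}
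\end{align*}
By induction on $\mathsf n_i$, these hold if and only if $E_{ij}$ and $S_{ijl}$ are the truth values of $\mathsf n_i=\mathsf n_j$ and $\mathsf n_i+\mathsf n_j=\mathsf n_l$. Next require, for all $i\ne j$,
\[
\exists_j\big(E_{ij}(x)\wedge\neg z_j(x+\alpha e_j)\big)=1 .
\]
This says that if $\mathsf n_i$ takes a value $n$ with positive probability, then $\mathsf n_j$ takes the value $n+1$ with positive probability. Each $\mathsf n_i$ takes the value $0$. So these requirements hold if and only if every $\mathsf n_i$ takes every value with positive probability.

Suitable $z_i$ exist. Choose arcs $I_n$ of length $2^{-n-1}/n$ for $n\ge1$, and let $z_i$ vanish exactly when $x_i$ lies in $\bigcup_{n\ge1}\bigcup_{0\le t<n}(I_n-t\alpha)$, a set of measure at most $1/2$. Then $\mathsf n_i\ge n$ when $x_i\in I_n$, and smaller values are obtained by shifting.

For each triple of distinct $i,j,l$, fix a fourth index $h\in\{1,\dots,s\}$ and impose
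\[
P_{ijl}(x)=\begin{cases}z_l(x)&\text{if }z_i(x)=1,\\ \exists_h\big(P_{ijh}(x-\alpha e_i)\wedge S_{hjl}(x)\big)&\text{otherwise.}\end{cases}
\]
By induction on $\mathsf n_i$, simultaneously for all triples, this says that $P_{ijl}$ is the truth value of $\mathsf n_i\mathsf n_j=\mathsf n_l$.

\emph{The sets $Q$ and $M$.} Take variables $Q_i$ depending only on $x_i$, and require $E_{ij}\Rightarrow(Q_i=Q_j)$. By Fubini's theorem, this says that there is one set $Q\subseteq\N$ such that each $Q_i$ is the truth value of $\mathsf n_i\in Q$. Take a variable $M_0$ depending only on $x_0$, so that it is the truth value of $x_0\in M$ for some measurable $M\subseteq\T$. Impose
\[
M_{ij}(x)=\begin{cases}M_{ij}(x+\alpha e_0-\alpha e_i)&\text{if }z_i(x)=0,\\ M_{ij}(x+\beta e_0-\alpha e_j)&\text{if }z_i(x)=1,\ z_j(x)=0,\\ M_0(x)&\text{if }z_i(x)=z_j(x)=1.\end{cases}
\]
By induction on $\mathsf n_i+\mathsf n_j$, this says that $M_{ij}$ is the truth value of $x_0+\mathsf n_i\alpha+\mathsf n_j\beta\in M$.

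Now translate $\Phi$ by replacing its atomic formulas by these variables, $\exists n_i$ by $\exists_i$, and $\exists^+y$ by $\exists_0$. Since each $\mathsf n_i$ takes every value with positive probability, the translation of each subformula equals its truth value at $y=x_0$ and $n_i=\mathsf n_i(x)$. We complete $\mathcal S_\Phi$ by requiring that the translation of $\Phi$ be true. The other requirements can be met for any $Q$ and $M$, and the lemma follows.
\end{proof}

\section{A mapping from local systems to a single equation}\label{sec:perm}

Fix $r\ge3$. A \emph{clause system} has a finite set of \emph{literals}, arranged in complementary pairs $\{\ell,\bar\ell\}$, one of which is $\{\zero,\one\}$. It also has a set of \emph{clauses}, which are $r$-tuples $c=(c[0],\dots,c[r-1])$ of literals. This set is closed under permuting entries and contains $(\ell,\bar\ell,\zero,\dots,\zero)$ for every $\ell$. A \emph{model} is a map $a$ from the literals to $\{0,1\}$ with $\sum_ja(c[j])=1$ for every clause $c$. Every model has $a(\zero)=0$ and $a(\bar\ell)=1-a(\ell)$.

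As in Schaefer's theorem \cite{Sch}, clause systems express all propositional formulas with the help of auxiliary variables. Indeed, $\ell_1\vee\ell_2\vee\ell_3$ holds if and only if the clauses $(\bar\ell_1,b_1,b_2)$, $(b_2,\ell_2,b_3)$, $(b_3,b_4,\bar\ell_3)$, padded with $\zero$, hold for some $b_1,\dots,b_4$. The $b_i$ can be chosen as functions of the $\ell_i$, which preserves measurability. From now on the formulas of a local system are given as a clause system.

\subsection{Boolean functions on alternating groups}

The next lemma encodes a clause system by two permutations. Its conclusion is of the same kind as the theorems of Greenwell and Lov\'asz on colourings of powers of complete graphs \cite{GL} and of Ellis, Friedgut and Pilpel on Boolean functions of degree one on $\Sym(\Omega)$ \cite{EFP}. The last step of the proof is an easy case of the latter.

\begin{lemma}\label{lem:perm}
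Given a clause system and a finite list of pairs $(\ell,\ell')$ of literals, there are a finite set $\Omega$, a labelling $\lab$ of $\Omega$ by literals, and $\rho,\tau\in\Sym(\Omega)$ with the following properties.
\begin{enumerate}
\item[i)] The permutation $\rho$ is even, its cycles have length $r$, and the labels along each cycle form a clause.
\item[ii)] Each pair $(\ell,\ell')$ in the list has its own \emph{link cycle} $(\omega_0\ \cdots\ \omega_{p-1})$ of $\tau$, where $\omega_0$ has label $\ell$ and the other points have label $\ell'$. Here $p$ is an odd prime dividing the length of no other cycle. On each remaining cycle of $\tau$ the label is constant. Every literal labels at least three points outside the link cycles.
\item[iii)] Let $H$ be the group of those powers of $\tau$ which are even and fix the link cycles pointwise. If $f:\Alt(\Omega)\to\{0,1\}$ satisfies
\begin{equation}\label{eq:finite}
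\sum_{j=0}^{r-1}f(\rho^j\pi)=1,\qquad f(\sigma\pi)=f(\pi)\qquad(\pi\in\Alt(\Omega),\ \sigma\in H),
\end{equation}
then $f(\pi)=a(\lab\pi(\nu))$ for a unique point $\nu\in\Omega$ and a unique model $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the set $\Omega$ and the permutation $\rho$.} We first prescribe some cycles of $\tau$: the link cycles, and $r-1$ further cycles $\zeta_1,\dots,\zeta_{r-1}$ whose points have label $\zero$. Their lengths are distinct primes greater than $r$, which we call the \emph{small} primes. Their points are called \emph{leaves}. Let $L$ be the set of leaves, let $N$ be twice the product of the small primes, and put $k=|L|+3r$.

For each literal $\ell$, take \emph{vertices} $\ell^{(0)},\dots,\ell^{(k)}$ with label $\ell$, and call $\ell^{(0)}$ a \emph{main} vertex. Take also vertices $v_1,\dots,v_{r-1}$ with label $\zero$. A word $w=(w[j])_{j\in\Z_r}$ of vertices is \emph{admissible} if its labels form a clause and there are no $i\in\Z_r$ and $j\ne j'$ with $w[i+j]=v_j$ and $w[i+j']=v_{j'}$.

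The set $\Omega$ is a disjoint union of copies of $\Z_r$, called \emph{edges}, on each of which $\rho$ adds $1$. Every point is either a leaf or is attached to a vertex, whose label it inherits. Let $m$ be a large integer. Implied constants below do not depend on $m$. We include the following edges.
\begin{itemize}
\item For each admissible word $w$, take $m$ edges attached according to $w$. Let $C_w$ be the set of their $m$ points in position $0$.
\item For each leaf, take one edge with that leaf in position $0$. For one chosen leaf of $\zeta_j$, this edge has $v_j$ in position $j$, $\one^{(0)}$ in another position, and $\zero^{(0)}$ elsewhere. For any other leaf, with label $\ell$, the remaining positions read $\bar\ell^{(0)},\zero^{(0)},\dots,\zero^{(0)}$.
\item Take some \emph{padding} edges $(u,\bar\ell^{(0)},\zero^{(0)},\dots,\zero^{(0)})$, where $u$ is a vertex with label $\ell$.
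\end{itemize}

Let $S_u$ be the set of points attached to $u$, so that $|S_u|\ge m$. We first pad the vertices that are not main, until their numbers $|S_u|$ are distinct primes greater than $m$ and of size $O(m)$. Call these the \emph{large} primes. Then, for each pair $\{\ell,\bar\ell\}$, with $\{\zero,\one\}$ last, we add $t\le m$ padding edges with $u=\ell^{(0)}$. We choose $t$ so that the total number of edges is even and no small or large prime divides $|S_{\ell^{(0)}}|$ or $|S_{\bar\ell^{(0)}}|$.

This is possible because each of these two numbers grows by $t$ or by $(r-1)t$, so each prime excludes at most two residues of $t$. The parity condition and the small primes leave a residue class modulo $N$, and the large primes exclude only $O(1)$ values. Now i) holds, and $|S_u|=O(m)$ for all $u$.

\emph{Step 2: the permutation $\tau$.} We let $\tau$ act as a single cycle on each $S_u$. Then ii) holds. Moreover $H$ contains $\tau^N$, every $\zeta_j$, and the cycle on $S_u$ for every vertex $u$ that is not main. We claim that the cycles can be chosen with the following property.
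\begin{enumerate}
\item[$(*)$] Let $\omega_1,\dots,\omega_s$ be distinct points outside $L$, where $s\le k$. Let $w_i$ be an admissible word beginning with the vertex of $\omega_i$. Then some $\sigma\in\langle\tau^N\rangle$ has $\sigma\omega_i\in C_{w_i}$ for all $i$.
\end{enumerate}
Choose independent uniformly random bijections $\psi_u:\Z_{|S_u|}\to S_u$, and put $\tau\psi_u(x)=\psi_u(x+1)$. Fix distinct pairs $(u_i,x_i)$, $i\le s$, and admissible words $w_i$ beginning with $u_i$. For $0\le t<m$, the set $\{(u_i,x_i+t):i\le s\}$ meets at most $k^2$ of the sets of this form. So there are $J=\lfloor m/(Nk^2)\rfloor$ multiples $t$ of $N$ for which these sets are pairwise disjoint.

Reveal the corresponding values $\psi_{u_i}(x_i+t)$ one at a time. At most $kJ\le m/2$ values are revealed, so each lies in $C_{w_i}$ with conditional probability at least $m/(2|S_{u_i}|)\ge\varepsilon$, for a constant $\varepsilon>0$. The probability that no $t$ works is at most $(1-\varepsilon^k)^J$. There are $O(m^k)$ choices of pairs and words, so $(*)$ holds with positive probability for large $m$. Fix such $m$ and $\tau$, and let $f$ satisfy \eqref{eq:finite}.

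\emph{Step 3: $f$ has bounded degree.} For $1\le j<r$ put $f_j(\pi)=f(\rho^j\pi)$. Conjugating the cycle on $S_{v_j}$ gives a cycle $\sigma_j$ with support $\rho^{-j}S_{v_j}$ and $\partial_{\sigma_j}f_j=0$. The sets $\rho^{-j}S_{v_j}$ are pairwise disjoint, by admissibility and because each edge of the other two kinds contains at most one $v_j$. The support of $\zeta_j$ meets that of $\sigma_j$ in exactly one point, and misses that of $\sigma_{j'}$ for $j'\ne j$. Hence $\langle\sigma_j,\zeta_j\rangle=\Alt(R_j)$ for pairwise disjoint sets $R_j\supseteq\rho^{-j}S_{v_j}$.

We claim that
\begin{equation}\label{eq:diff}
\partial_{g_1}\cdots\partial_{g_{r-1}}f=0
\end{equation}
whenever $g_j\in\Alt(R_j)$. The operators commute. If some $g_j$ is $\zeta_j$, then \eqref{eq:diff} holds because $\zeta_j\in H$. If $g_j=\sigma_j$ for all $j$, it holds because $f=1-f_1-\dots-f_{r-1}$. When all arguments but one are fixed, the values of the last one satisfying \eqref{eq:diff} form the stabilizer of a function, hence a group. The claim follows by extending from the generators, one argument at a time.

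Equation \eqref{eq:diff} also holds for all disjoint $3$-cycles $g_1,\dots,g_{r-1}$ avoiding $L$. To see this, consider a point of $g_j$, attached to a vertex $u$ with label $\ell$. Take a word $w$ with $u$ in position $0$, $v_j$ in position $j$, $\bar\ell^{(0)}$ in another position, and $\zero^{(0)}$ elsewhere. It is admissible. The only case to check is $u=v_{j'}$ with $j'\ne j$, and then $w[i+j]=v_j$ forces $i=0$, while $w[j']\ne v_{j'}$. Also $C_w\subseteq R_j$. So $(*)$ gives $\sigma\in H$ with $\sigma g_j\sigma^{-1}\in\Alt(R_j)$ for all $j$. Since $f(g\pi)=f((\sigma g\sigma^{-1})\sigma\pi)$ for every $g$, we obtain \eqref{eq:diff}.

Let $V_s$ be the span of the indicators of the sets $\{\pi:\pi(\nu_1)=\omega_1,\dots,\pi(\nu_s)=\omega_s\}$. These spaces increase with $s$ and are invariant under left translation. Suppose that $\partial_{g_1}\cdots\partial_{g_s}h=0$ for all disjoint $3$-cycles avoiding a set $B$. We show by induction that $h\in V:=V_{|B|+3(s-1)}$. If $s=1$, then $h$ is invariant under $\Alt(\Omega\setminus B)$, so it depends only on $\pi^{-1}|_B$. If $s>1$, then $\partial_gh\in V$ for every $3$-cycle $g$ avoiding $B$, by the induction hypothesis with the support of $g$ added to $B$. Telescoping gives $\partial_gh\in V$ for all $g\in\Alt(\Omega\setminus B)$. So $h$ is congruent modulo $V$ to its average over this group, which lies in $V_{|B|}$. Taking $B=L$ and $s=r-1$, we conclude that $f\in V_k$.

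\emph{Step 4: $f$ is additive.} Fix distinct $\nu_1,\dots,\nu_k\in\Omega$. For a tuple $\omega=(\omega_1,\dots,\omega_k)$ of distinct points, let $F(\omega)$ be the mean of $f$ over the even $\pi$ with $\pi(\nu_i)=\omega_i$ for all $i$. Then $F$ is $H$-invariant, and
\begin{equation}\label{eq:mean}
F(\omega)=1-\sum_{j=1}^{r-1}F(\rho^j\omega).
\end{equation}
Suppose first that $\omega$ contains no leaves. Let $u_i$ and $\ell_i$ be the vertex and label of $\omega_i$. By $(*)$ we may assume, without changing $F(\omega)$, that $\omega_i\in C_{w_i}$ for
\[
w_i=(u_i,\bar\ell_i^{\,(i)},\zero^{(i)},\dots,\zero^{(i)}).
\]
For $j\ne0$, the points of $\rho^j\omega$ are then attached to $k$ distinct vertices, none of them main. The cycles at these vertices lie in $H$, so $F(\rho^j\omega)$ depends only on the vertices, which are determined by the $\ell_i$. By \eqref{eq:mean}, $F(\omega)=\phi(\ell_1,\dots,\ell_k)$ for a function $\phi$ of the labels alone. Applying \eqref{eq:mean} to $k$ distinct edges on main vertices gives
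\begin{equation}\label{eq:clauses}
\sum_{j=0}^{r-1}\phi(c_1[j],\dots,c_k[j])=1\qquad\text{for all clauses }c_1,\dots,c_k .
\end{equation}

If $\omega$ contains leaves, use $(*)$ to move its other points into edges without leaves. This fixes the leaves. Then $\rho^j\omega$ contains no leaf for $j\ne0$, and \eqref{eq:mean} and \eqref{eq:clauses} show again that $F(\omega)$ is $\phi$ of the labels.

In \eqref{eq:clauses} take $c_i=(\ell_i,\zero,\bar\ell_i,\zero,\dots,\zero)$, and subtract the equation obtained by exchanging the first two entries of $c_1$. This gives
\[
\phi(\ell_1,\ell_2,\dots,\ell_k)-\phi(\zero,\ell_2,\dots,\ell_k)=\phi(\ell_1,\zero,\dots,\zero)-\phi(\zero,\dots,\zero).
\]
The same holds in every coordinate, so $\phi$ is a sum of functions of one argument.

Let $\mathcal A$ be the space of functions $\pi\mapsto\sum_{\nu\in\Omega}\phi_\nu(\lab\pi(\nu))$. We have shown that the conditional expectation of $f$ given any $k$ values of $\pi$ lies in $\mathcal A$. These conditional expectations are averages of right translations, so they preserve $\mathcal A$ and $\mathcal A^\perp$. They therefore annihilate the component $f'$ of $f$ in $\mathcal A^\perp$. Hence $f'\perp V_k$, and $\|f'\|^2=\langle f',f\rangle=0$ by Step 3. Thus $f\in\mathcal A$.

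\emph{Step 5: $f$ depends on one point.} Write $f(\pi)=\mathrm{const}+\sum_\nu\phi_\nu(\lab\pi(\nu))$ with $\phi_\nu(\zero)=0$. The right side is unchanged by a transposition of two points with the same label, so it takes values in $\{0,1\}$ on all of $\Sym(\Omega)$.

Join $\nu$ and $\nu'$ if $\phi_\nu\ne\phi_{\nu'}$. If $\phi_\nu(\ell)\ne\phi_{\nu'}(\ell)$ and the images of $\nu,\nu'$ have labels $\ell,\zero$, then exchanging these images changes the sum. Two disjoint joined pairs would thus give at least three values. Our graph is therefore complete multipartite without two disjoint edges, so it is a star or has no edges. This means that all $\phi_\nu$ but at most one are equal. Since $\sum_\nu\psi(\lab\pi(\nu))$ is constant for any $\psi$, we get $f(\pi)=a(\lab\pi(\nu))$ for some $\nu$ and some $\{0,1\}$-valued $a$. Every clause occurs on an edge, so $a$ is a model by \eqref{eq:finite}. As $a$ is not constant, $\nu$ and $a$ are unique.
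\end{proof}

\subsection{An equation with $r$ terms on a compact group}

Invariance under one element can be built into a tiling equation at no cost.

\begin{lemma}\label{lem:split}
Let $\rho,\theta$ be elements of a compact group $G$ with $\rho^r=1$. A measurable $f:G\to\{0,1\}$ satisfies
\begin{equation}\label{eq:group}
f(\rho g)+\dots+f(\rho^{r-1}g)+f(\theta g)=1\quad\text{a.e.}
\end{equation}
if and only if $\sum_{j=0}^{r-1}f(\rho^jg)=1$ and $f(\theta g)=f(g)$ a.e.
\end{lemma}

\begin{proof}
Assume \eqref{eq:group}. Then $f$ has mean $1/r$. Applying \eqref{eq:group} at the points $\rho^ig$ shows that any $r-1$ of the $r$ numbers $f(\rho^jg)$ have sum at most $1$. As $r\ge3$, all $r$ of them have sum at most $1$. This sum has mean $1$, so it is $1$ a.e., and then $f(\theta g)=f(g)$. The converse is clear.
\end{proof}

Given a local system on $X$, apply Lemma~\ref{lem:perm} with one pair for each link. Let $G=\Sym(\Omega)\ltimes X^\Omega$ be the compact group with multiplication
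\[
(\sigma,z)(\pi,x)=\big(\sigma\pi,\ (x_\nu+z_{\pi(\nu)})_{\nu\in\Omega}\big).
\]
We identify a permutation $\sigma$ with $(\sigma,0)$. Put $\theta=(\tau,z)$, where $z_{\omega_0}=\lambda$ and $z_{\omega_{p-1}}=-\lambda$ on the cycle of each link $(\ell,\ell',\lambda)$, and $z$ is zero elsewhere. The translations cancel around each cycle, so $\theta$ has the same finite order as $\tau$. Note that $G$ and $\rho$ do not depend on the shifts.

\begin{lemma}\label{lem:group}
The local system has a solution if and only if some measurable $f:G\to\{0,1\}$ satisfies \eqref{eq:group}.
\end{lemma}

\begin{proof}
Given a solution, fix $\nu$ and put $f(\pi,x)=a_{\lab\pi(\nu)}(x_\nu)$. Properties i) and ii) of Lemma~\ref{lem:perm} give the two identities of Lemma~\ref{lem:split}.

Conversely, let $f$ satisfy these identities. Every element of $H$ is a power of $\theta$. By Lemma~\ref{lem:perm}, for a.e.\ $x\in X^\Omega$ there are a point $\nu(x)$ and a model $a^x$ with
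\[
f(\pi,x)=a^x\big(\lab\pi(\nu(x))\big)\qquad(\pi\in\Alt(\Omega)).
\]
They are unique, hence measurable in $x$. For $\lambda\in X$ and $\mu\ne\mu'$, let $[\lambda]_{\mu\mu'}\in X^\Omega$ have $\lambda$ in coordinate $\mu$, $-\lambda$ in coordinate $\mu'$, and zeros elsewhere. We discard a null set invariant under all $[\lambda]_{\mu\mu'}$ with $\lambda$ a shift, so that the identities hold for all remaining $x$ and all $\pi$.

Fix a link $(\ell,\ell',\lambda)$ with cycle $\sigma=(\omega_0\ \cdots\ \omega_{p-1})$. Raise $\theta$ to an exponent that is $1$ modulo $p$ and $0$ modulo the other cycle lengths. Put $x'=x+[\lambda]_{\mu\mu'}$. Invariance under this power of $\theta$ gives
\begin{equation}\label{eq:link}
a^x\big(\lab\pi(\nu(x))\big)=a^{x'}\big(\lab\sigma\pi(\nu(x'))\big)
\end{equation}
for all even $\pi$ with $\pi(\mu)=\omega_0$ and $\pi(\mu')=\omega_{p-1}$.

We claim that $\nu(x')=\nu(x)$. Suppose that they differ and one of them lies outside $\{\mu,\mu'\}$. We can move its image between points with labels $\zero$ and $\one$ outside the link cycles, keeping the image of the other fixed. This contradicts \eqref{eq:link}. So adding $[\lambda]_{\mu\mu'}$ can change $\nu(x)$ only by exchanging $\mu$ and $\mu'$. Now take a third point $\mu''$ and write
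\[
[\lambda]_{\mu\mu'}=[\lambda]_{\mu\mu''}+[\lambda]_{\mu''\mu'}.
\]
If $\nu(x)\in\{\mu,\mu'\}$, add first the summand not involving $\nu(x)$, and then the other. This shows that $\nu(x')\in\{\nu(x),\mu''\}$, which excludes the exchange and proves the claim.

Choose $\mu$ such that $E=\{x:\nu(x)=\mu\}$ has positive measure, and fix $\mu'\ne\mu$. For every link, $E$ is invariant under $[\lambda]_{\mu\mu'}$, and \eqref{eq:link} reads $a^x(\ell)=a^{x'}(\ell')$ on $E$. By Fubini's theorem there is $x$ such that $x+[t]_{\mu\mu'}$ avoids the discarded set for a.e.\ $t\in X$, and lies in $E$ for a set of $t$ of positive measure. This set is invariant under the shifts, so it is conull. The models $a^{x+[t]_{\mu\mu'}}$, as functions of $t$, form a solution.
\end{proof}

\section{Divisibility by real rotations}\label{sec:real}

A linear action of $G$ has points with nontrivial stabilizers, and at those points \eqref{eq:group} may be unsolvable. We remove this obstruction by multiplying the matrices by independent scalars. We then have to show that the scalars create no new measurable solutions. In odd dimensions we also need a summand $\R^3$, which we treat first. Part i) below is a variant of Robinson's construction \cite{Rob}.

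\begin{lemma}\label{lem:s2}
There are $R,T\in\SO(3)$, with $R$ of order $r$, such that $\langle R,T\rangle$ is the free product $\langle R\rangle*\langle T\rangle\cong\Z_r*\Z$. For any such pair the following hold.
\begin{enumerate}
\item[i)] Some $F:\Sp^2\to\{0,1\}$ satisfies $\sum_{j=1}^{r-1}F(R^jy)+F(Ty)=1$ for all $y$.
\item[ii)] Let $\xi$ be a unit vector on the axis of $T$, and put $\xi_j=R^{-j}\xi$. If measurable functions $\varphi_j:\Sp^2\to\{0,1\}$ satisfy $\sum_{j=0}^{r-1}\varphi_j(h^{-1}\xi_j)=1$ for a.e.\ $h\in\SO(3)$, then each is constant a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence follows by the classical transcendence argument of Hausdorff. Let $R$ be the rotation by $2\pi/r$ about the third axis, let $T$ have axis $\xi=(1,0,1)/\sqrt2$, and lift both to $\mathrm{SU}(2)$. Choose $T$ with transcendental eigenvalues $s^{\pm1}$, and let $b_\pm$ be its unit eigenvectors. For $0<j<r$ we have $R^j\xi\ne\pm\xi$, so all four numbers $\langle b_\pm,R^jb_\pm\rangle$ are nonzero. The trace of a word $R^{j_1}T^{k_1}\cdots R^{j_n}T^{k_n}$, with $0<j_i<r$ and $k_i\ne0$, is a Laurent polynomial in $s$ with algebraic coefficients. Its coefficient at $s^{\sum|k_i|}$ is a product of such numbers. So the trace is not $\pm2$, and the word is nontrivial in $\SO(3)$. Every nontrivial element of $\Z_r*\Z$ is conjugate to such a word or to a power of a generator.

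i) Consider one orbit of $\langle R,T\rangle$. Form a connected bipartite multigraph whose nodes are the $R$-orbits and the $T$-orbits in it, and whose edges are its points. This is the quotient of the Bass--Serre tree \cite{Ser} by the stabilizer of a point. That stabilizer is an abelian subgroup of $\Z_r*\Z$, hence cyclic. So there are two cases.

In the first case all $R$-orbits have $r$ points and the graph has at most one cycle. Put $F=0$ on the $T$-orbits along the cycle, or on one $T$-orbit if there is no cycle. In the second case the graph is a tree, exactly one $R$-orbit has fewer than $r$ points, and all $T$-orbits are infinite. For each $y$ in the short orbit, put $F(T^ny)=0$ for $n\le0$ and $F(T^ny)=1$ for $n\ge1$. The equation then holds on the short orbit.

Now work outwards. When an $R$-orbit with $r$ points is reached, either one of its points has a value, or two have the value $0$. Since $r\ge3$, we can assign the other values so that exactly one point has value $1$. Extend each new value to the whole of its $T$-orbit. At a point $y$ of such an $R$-orbit we have $F(Ty)=F(y)$, so the equation holds there too.

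ii) We have $|\xi_i\cdot\xi_j|<1$ for $i\ne j$, since otherwise a nontrivial power of $R$ would normalize $\langle T\rangle$. Conditionally on $h^{-1}\xi_i$, the point $h^{-1}\xi_j$ is uniform on a circle around it. Averaging over these circles multiplies spherical harmonics of degree $n$ by $P_n(\xi_i\cdot\xi_j)$, where $P_n$ is the Legendre polynomial \cite{Gro}. The harmonic components $\varphi_{j,n}$ therefore satisfy
\[
\sum_{j=0}^{r-1}P_n(\xi_i\cdot\xi_j)\,\varphi_{j,n}=0\qquad(n\ge1,\ 0\le i<r).
\]
Since $P_n(1)=1$ and $P_n(t)\to0$ for $|t|<1$, the matrix of this system is invertible for large $n$. So each $\varphi_j$ agrees a.e.\ with a polynomial. A polynomial with values in $\{0,1\}$ on $\Sp^2$ is constant there.
\end{proof}

Let $\mathcal S(\alpha,\beta)$ be a family on $X=\T^k$, and let $G,\rho,\theta$ be as in Lemma~\ref{lem:group}. For $n>k|\Omega|$, let $G$ act unitarily on $\C^n$ by
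\[
(\pi,x)\,e_{\nu,l}=\exp(2\pi i\,x_{\nu,l})\,e_{\pi(\nu),l}\qquad(\nu\in\Omega,\ 1\le l\le k),
\]
fixing the remaining basis vectors. Put $g_j=\rho^j$ and $h_j=R^j$ for $1\le j<r$, and put $g_r=\theta$ and $h_r=T$. Given complex numbers $u_1,\dots,u_r$ of modulus $1$, define $\gamma(\alpha,\beta)\in\SO(d)^r$ by
\begin{equation}\label{eq:gamma}
\gamma_j^{-1}=\begin{cases}u_jg_j\text{ on }\C^n&\text{if }d=2n,\\ u_jg_j\oplus h_j\text{ on }\C^n\oplus\R^3&\text{if }d=2n+3.\end{cases}
\end{equation}
This covers every $d\ge2k|\Omega|+4$.

\begin{definition}
Let $K$ be the field generated by $u_1,\dots,u_r$, $e^{2\pi i\alpha}$, $e^{2\pi i\beta}$ and, if $d$ is odd, the entries of $R$ and $T$. The $u_j$ are \emph{separated} if for each $j$ there is a non-archimedean absolute value $|\cdot|_j$ on $K$ such that
\[
|u_j|_j\ne1,\qquad |u_l|_j=1\ \ (l\ne j),\qquad |e^{2\pi i\alpha}|_j=|e^{2\pi i\beta}|_j=1,
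\]
and, if $d$ is odd, the entries of $R$ and $T$ have absolute value at most $1$.
\end{definition}

\begin{lemma}\label{lem:sphere}
If the $u_j$ are separated, then $\gamma(\alpha,\beta)\in\D_{d,r}$ if and only if $\mathcal S(\alpha,\beta)$ has a solution.
\end{lemma}

\begin{proof}
We first show that condition a) of Lemma~\ref{lem:upper} always holds. A word in the matrices $u_jg_j$ with exponent sums $m_1,\dots,m_r$ equals $u_1^{m_1}\cdots u_r^{m_r}g$ with $g\in\langle\rho,\theta\rangle$. Some positive power of $g$ is diagonal, with entries in the group generated by $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$. If the word fixes a nonzero vector, then applying $|\cdot|_j$ gives $m_j=0$ for every $j$. Choosing a base point in each orbit, we can therefore define $\chi:\C^n\setminus\{0\}\to\Z_r$ with $\chi(u_jg_jz)=\chi(z)+j$. At a point of the sphere with component $z\ne0$ in $\C^n$, put $F=1$ if and only if $\chi(z)=0$. On the remaining copy of $\Sp^2$, present when $d$ is odd, use Lemma~\ref{lem:s2}~i). Then \eqref{eq:div} holds everywhere.

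By Lemma~\ref{lem:group}, it remains to show that condition b) is equivalent to the solvability of \eqref{eq:group}.

Suppose that a Borel function $f$ solves \eqref{eq:group}. For a.e.\ point $y$ of the sphere, the coordinates of its component $z\in\C^n$ have distinct nonzero moduli. Multiply $z$ by a scalar of modulus $1$ so that its last coordinate, which $G$ fixes, is positive. The result is uniquely of the form $\kappa(y)z^0$, where $\kappa(y)\in G$, all $z^0_{\nu,l}$ are positive, and $z^0_{\nu,1}$ increases with $\nu$ in a fixed order on $\Omega$. The Borel map $\kappa$ is $G$-equivariant, so it takes the spherical measure to Haar measure. Also $\kappa(\gamma_j^{-1}y)=g_j\kappa(y)$. Thus $F=f\circ\kappa$ satisfies b).

Conversely, let $F$ satisfy b). As in \cite{CGP}, we examine the operator $\Lambda p=\sum_jp\circ\gamma_j^{-1}$ on spaces of polynomials. Use the coordinates $z,\bar z$ and, if $d$ is odd, those of $\R^3$. The \emph{weight} of a monomial is its degree in $z$ minus its degree in $\bar z$. Let $\mathcal P\subseteq L^2(\Sp^{d-1})$ have as a basis the monomials of a given total degree and a given weight $m$ with $|u_1^m|_1>1$.

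In this basis $\Lambda=\sum_ju_j^mB_j$, where the entries of all $B_j^{\pm1}$ lie in $K$ and satisfy $|\cdot|_1\le1$. Hence $\Lambda=u_1^mB_1(I+C)$, where the entries of $C$ satisfy $|\cdot|_1<1$, and so $\Lambda$ is invertible on $\mathcal P$. Each term of $\Lambda$ is unitary and preserves $\mathcal P$, so the orthogonal projection onto $\mathcal P$ commutes with $\Lambda$. As $\Lambda F=1$ is orthogonal to $\mathcal P$, so is $F$. Since $F$ is real, the same holds for weight $-m$. Thus $F$ is orthogonal to all monomials of nonzero weight. It is therefore invariant a.e.\ under multiplication of $z$ by scalars of modulus $1$, and we may delete the $u_j$ from the equation for $F$.

If $d$ is even, Fubini's theorem shows that $f(g)=F(gy)$ solves \eqref{eq:group} for a.e.\ $y$.

If $d$ is odd, we obtain in the same way a solution $f(g,h)=F((g\oplus h)y)$ of \eqref{eq:group} on $G\times\SO(3)$, for the elements $(\rho,R)$ and $(\theta,T)$. By Lemma~\ref{lem:split} it is invariant under $(\theta,T)$. Since $\theta$ has finite order and $T$ does not, $f$ is invariant under the whole circle of rotations about $\xi$. So $f(g,h)=\varphi(g,h^{-1}\xi)$ a.e.\ for some $\varphi$, and
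\[
\sum_{j=0}^{r-1}\varphi(\rho^jg,h^{-1}\xi_j)=1\quad\text{a.e.}
\]
By Lemma~\ref{lem:s2}~ii), $f$ does not depend on $h$. It therefore solves \eqref{eq:group} on $G$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $d_0$ such that $\D_{d,r}$ is complete analytic for all $d\ge d_0$. In particular, it is not Borel.
\end{theorem}

\begin{proof}
The set is analytic by Lemma~\ref{lem:upper}. We reduce the set of Theorem~\ref{thm:trees} to it by encoding a tree in the angle $\beta$. Fix an irrational $\alpha$. Let $s_0,s_1,\dots$ be a computable list, without repetitions, of all finite sequences over $\N$, and put $q_n=2^{(n+1)^2}$. Let the sentence $\Phi$ state that
\begin{itemize}
\item $M$ and its complement have positive measure;
\item $Q$ is an infinite subset of $\{q_n:n\in\N\}$, and whenever $q_n,q_{n'}\in Q$, one of $s_n,s_{n'}$ is a prefix of the other;
\item for a.e.\ $y$, all but finitely many $q\in Q$ satisfy $y+q\beta\in M\Leftrightarrow y\in M$.
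\end{itemize}
This can be written in the language of Section~\ref{sec:logic}, because computable relations are arithmetical. Apply \eqref{eq:gamma} to the family $\mathcal S_\Phi$, in any sufficiently large dimension $d$.

Let $K_0$ be generated by $e^{2\pi i\alpha}$ and the entries of $R$ and $T$. Choose $u_1,\dots,u_r$ algebraically independent over $K_0$. Let $b_0,b_1,\dots$ list the countably many $\beta\in\T$ for which $e^{2\pi i\beta}$ is algebraic over $K_0(u_1,\dots,u_r)$. For any other $\beta$, the $u_j$ are algebraically independent over $K_0(e^{2\pi i\beta})$, and the $u_j$-adic absolute values show that they are separated. For such $\beta$, Lemmas~\ref{lem:logic} and~\ref{lem:sphere} give
\[
\gamma(\alpha,\beta)\in\D_{d,r}\iff\Phi\text{ is satisfiable at }(\alpha,\beta).
\]

Given a tree $\mathcal T$, put $t_n=0$ if $s_n\in\mathcal T$, and $t_n=\alpha$ otherwise. The set
\[
Y_n=\{\beta\in\T:\operatorname{dist}(q_n\beta,t_n)\le2^{-n-2}\}
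\]
consists of $q_n\ge2$ disjoint, equally spaced closed arcs. Each has length $2^{-n-1}/q_n\ge4/q_{n+1}$, so it contains at least two arcs of $Y_{n+1}$. By a fixed rule, choose nested arcs $J_n$ of $Y_n$ with $b_n\notin J_n$, so that $J_n$ depends only on $t_0,\dots,t_n$. Their common point $\beta(\mathcal T)$ is none of the $b_n$, and it depends continuously on $\mathcal T$. Hence $\mathcal T\mapsto\gamma(\alpha,\beta(\mathcal T))$ is continuous. Write $\beta=\beta(\mathcal T)$.

If $\mathcal T$ has an infinite branch, let $Q$ consist of the $q_n$ with $s_n$ on that branch, and let $M=[0,\frac12)$. Then $q\beta\to0$ along $Q$, so $\Phi$ holds.

Conversely, suppose that $\Phi$ holds for $Q$ and $M$, and that $\mathcal T$ has no infinite branch. The $s_n$ with $q_n\in Q$ form an infinite chain, so only finitely many of them lie in $\mathcal T$. Hence $q\beta\to\alpha$ along $Q$. By dominated convergence, the indicator of $M-q\beta$ tends to that of $M$ in $L^1$. By continuity of translation, it also tends to that of $M-\alpha$. So $M$ is invariant a.e.\ under an irrational rotation, which contradicts the first part of $\Phi$.
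\end{proof}

\begin{remark}
By the first paragraph of the proof of Lemma~\ref{lem:sphere}, every tuple in this reduction divides the sphere by some set. The hardness therefore comes from measurability alone, and it persists if the partition is only required up to a null set.
\end{remark}

\section{Divisibility by rational rotations}

The proof of Theorem~\ref{thm:main} uses transcendental numbers in $\beta$, in the scalars $u_j$, and in $T$. For rational matrices we let $\beta$ encode one integer, and we separate the scalars by Gaussian primes. In odd dimensions we need the following result.

\begin{theorem}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{thm:lps}
The rotations by $\arccos(-3/5)$ about the three coordinate axes of $\R^3$ freely generate a free group.
\end{theorem}

Let $T$ be one of these rotations, and let $R$ permute the coordinates cyclically. The kernel of the projection $\Z_3*\Z\to\Z_3$ is free on the three conjugates of the generator of $\Z$, so by Theorem~\ref{thm:lps} it maps injectively into $\langle R,T\rangle$. The kernel of $\Z_3*\Z\to\langle R,T\rangle$ is thus a finite normal subgroup, and hence trivial. So for $r=3$ the matrices of Lemma~\ref{lem:s2} can be taken with entries in $\Z[1/5]$.

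\begin{theorem}\label{thm:rat}
Problem~\ref{prob:rat} is $\Sigma^1_1$-complete, and in particular undecidable, for $r=3$ and every sufficiently large $d$. For each $r\ge4$ the same holds for every sufficiently large even $d$.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. Let $W$ be a $\Sigma^1_1$-complete set, defined by $\Psi$ as in \eqref{eq:sigma}. Let $\Phi$ state that $M$ and its complement have positive measure, and that there is $n$ such that $\Psi(n,Q)$ holds and
\[
y+n\alpha\in M\iff y+\beta\in M\qquad\text{for a.e. }y.
\]
Choose $\alpha$ with $e^{2\pi i\alpha}=(2+i)/(2-i)$. This number is not an algebraic integer, so $\alpha$ is irrational. If $\beta=N\alpha$ with $N\in\N$, the displayed condition says that $M$ is invariant a.e.\ under $(n-N)\alpha$, which holds exactly when $n=N$. So $\Phi$ is satisfiable at $(\alpha,N\alpha)$ if and only if $N\in W$.

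Take Gaussian primes $\varpi_1,\dots,\varpi_r$ whose norms are distinct primes greater than $5$, and put $u_j=\varpi_j/\overline{\varpi_j}$. If $d$ is odd, so that $r=3$, use the matrices $R,T$ above. The $\varpi_j$-adic absolute values on $\Q(i)$ show that the $u_j$ are separated for every $N$. Apply \eqref{eq:gamma} to $\mathcal S_\Phi$. The tuple $\gamma(\alpha,N\alpha)$ has rational entries and is computable from $N$. By Lemmas~\ref{lem:logic} and~\ref{lem:sphere}, it lies in $\D_{d,r}$ if and only if $N\in W$.
\end{proof}

\section{Conclusion}

For three or more pieces and in high dimension, the tuples of rotations that divide the sphere measurably form a complete analytic set. For three rational rotations the corresponding decision problem is $\Sigma^1_1$-complete. Both results match the upper bounds of Lemma~\ref{lem:upper}. In particular, measurable divisibility has no analogue of the criterion by spherical harmonics that describes fractional divisibility \cite{GIP}.

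We have not estimated the dimension, which is made very large by the construction in Lemma~\ref{lem:perm}. That construction needs large alternating groups of rotations, and these do not exist in small dimensions. On the circle, a description follows from \cite{GGRT}. The first case left open is the ordinary sphere.

\begin{open}
Is $\D_{3,r}$ Borel for every $r$? Is it decidable whether a given tuple of rational rotations divides $\Sp^2$ measurably?
\end{open}

\begin{thebibliography}{99}

\bibitem{Rob} R.~M. Robinson, On the decomposition of spheres, Fund. Math. 34 (1947) 246--260.

\bibitem{TW} G.~Tomkowicz, S.~Wagon, The Banach--Tarski Paradox, 2nd edition, Cambridge University Press, 2016.

\bibitem{CGP} C.~T. Conley, J.~Greb\'ik, O.~Pikhurko, Divisibility of spheres with measurable pieces, Enseign. Math. 70 (2024) 25--59.

\bibitem{GGRT} J.~Greb\'ik, R.~Greenfeld, V.~Rozho\v n, T.~Tao, Measurable tilings by abelian group actions, Int. Math. Res. Not. (2023), arXiv:2203.01511.

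\bibitem{GIP} J.~Greb\'ik, C.~Ikenmeyer, O.~Pikhurko, Fractional divisibility of spheres with partially generic sets of rotations, arXiv:2501.13522 (2025).

\bibitem{Ber} R.~Berger, The undecidability of the domino problem, Mem. Amer. Math. Soc. 66 (1966).

\bibitem{Har} D.~Harel, Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness, J. ACM 33 (1986) 224--248.

\bibitem{GT} R.~Greenfeld, T.~Tao, Undecidability of translational monotilings, arXiv:2309.09504 (2023).

\bibitem{DL} E.~D. Demaine, S.~Langerman, Tiling 3D space by (translates of) a single polycube is undecidable, arXiv:2610.12392 (2026).

\bibitem{FRW} M.~Foreman, D.~J. Rudolph, B.~Weiss, The conjugacy problem in ergodic theory, Ann. of Math. 173 (2011) 1529--1586.

\bibitem{Bsh} A.~Bernshteyn, On Baire measurable colorings of group actions, Ergodic Theory Dynam. Systems 41 (2021) 818--845.

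\bibitem{TV} S.~Todor\v cevi\'c, Z.~Vidny\'anszky, A complexity problem for Borel graphs, Invent. Math. 226 (2021) 225--249.

\bibitem{Kec} A.~S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Rog} H.~Rogers, Theory of Recursive Functions and Effective Computability, McGraw-Hill, 1967.

\bibitem{Lac} M.~Laczkovich, Closed sets without measurable matching, Proc. Amer. Math. Soc. 103 (1988) 894--896.

\bibitem{Bra} S.~Brandt, J.~Hirvonen, J.~H. Korhonen, T.~Lempi\"ainen, P.~R.~J. \"Osterg{\aa}rd, C.~Purcell, J.~Rybicki, J.~Suomela, P.~Uzna\'nski, LCL problems on grids, in: Principles of Distributed Computing, 2017, arXiv:1702.05456.

\bibitem{Sch} T.~J. Schaefer, The complexity of satisfiability problems, in: Symposium on Theory of Computing, 1978, pp. 216--226.

\bibitem{GL} D.~Greenwell, L.~Lov\'asz, Applications of product colouring, Acta Math. Acad. Sci. Hungar. 25 (1974) 335--340.

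\bibitem{EFP} D.~Ellis, E.~Friedgut, H.~Pilpel, Intersecting families of permutations, J. Amer. Math. Soc. 24 (2011) 649--682.

\bibitem{Ser} J.-P. Serre, Trees, Springer, 1980.

\bibitem{Gro} H.~Groemer, Geometric Applications of Fourier Series and Spherical Harmonics, Cambridge University Press, 1996.

\bibitem{LPS} A.~Lubotzky, R.~Phillips, P.~Sarnak, Hecke operators and distributing points on the sphere I, Comm. Pure Appl. Math. 39 (1986) S149--S186.

\end{thebibliography}

\end{document}
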